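\documentclass[12pt]{amsart}

\usepackage{amssymb,bm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=4em}

\DeclareMathOperator{\rk}{rk}
\newcommand{\kk}{\bm{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\prece}{\preccurlyeq}

\newtheorem{thmint}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{Generic points and dimension in transserial tame pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pynn-Coates proved that, for a set definable in a transserial tame pair, having less than full dimension, having empty interior, being nowhere dense, and being definably meagre are all equivalent.
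We give a short proof in the same generality.
It rests on two observations: a generic point is interior to each definable set containing it, and generic points can be obtained by compactness from the derivatives of one infinitesimal.
The same observations yield the fibre dimension formula, the description of the sets of dimension zero, and the frontier inequality.
\end{abstract}
\maketitle

\section{Introduction}

A semialgebraic subset of $\R^n$ has interior exactly when, in some real closed extension of $\R$, it acquires a point with coordinates algebraically independent over $\R$.
Aschenbrenner, van den Dries, and van der Hoeven \cite{ADHdim} showed that the same holds for sets definable in the differential field $\T$ of transseries, and in every model of its theory, with differential-algebraic independence in place of algebraic independence.

A \emph{transserial tame pair} consists of two models $L\subsetneq K$ of that theory, $L$ a differential subfield of $K$, such that each element of $K$ bounded by elements of $L$ has a standard part in $L$ \cite{PCpair}.
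Maximal Hardy fields provide examples.
In \cite{PCdim}, Pynn-Coates measures independence over the smaller field to define a dimension $\dim_2$ in these pairs, and relates it to the order topology.
He works with the wider class of differential-Hensel-Liouville closed pre-$H$-fields $K$ with a lift $\kk$ of the differential residue field, where $\kk$ may carry extra structure.
We call these simply \emph{pairs}; all definitions are in Section~\ref{sec:prelim}.
Our purpose is to give a short proof of his main theorem.

\begin{thmint}\label{thm:main}
For any pair $(K,\kk)$ and definable $S\subseteq K^n$, these conditions are equivalent:
\begin{enumerate}
\item $\dim_2 S<n$;
\item the interior of $S$ is empty;
\item $S$ is nowhere dense;
\item $S$ is definably meagre.
\end{enumerate}
\end{thmint}

The other three theorems in the introduction of \cite{PCdim} follow from the same lemmas.
Again $(K,\kk)$ is any pair.

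\begin{thmint}\label{thm:fibre}
Let $f\colon S\to K^n$ be a definable map, with $S\subseteq K^m$.
Then $\dim_2 f(S)\les\dim_2 S$, with equality for injective $f$.
For $0\les i\les m$, the set $B_i$ of all $b\in K^n$ with $\dim_2 f^{-1}(b)=i$ is definable over the parameters of $f$, and $\dim_2 f^{-1}(B_i)=i+\dim_2 B_i$.
\end{thmint}

\begin{thmint}\label{thm:zero}
A definable $S\subseteq K^n$ is discrete if and only if $\dim_2 S\les 0$, and then it is also closed.
When the language is countable, as it is for transserial tame pairs, these conditions are equivalent to coanalyzability of $S$ relative to $\kk$.
\end{thmint}

\begin{thmint}\label{thm:frontier}
Every nonempty definable $S\subseteq K^n$ satisfies $\dim_2(\overline S\setminus S)<\dim_2 S=\dim_2\overline S$, where $\overline S$ is the closure of $S$.
\end{thmint}

We now compare the two proofs of Theorem~\ref{thm:main}.
Both start from the Ax--Kochen--Ershov type theorem \cite[Theorem~5.4]{PCpair}, which says that certain isomorphisms between subfields are elementary.
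The proof in \cite{PCdim} then has three further components.

First, every formula is reduced to a boolean combination of special formulas, by an inductive construction closing a subfield under standard parts \cite[Theorem~4.4]{PCdim}.
This reduction is used to show that a small perturbation of a generic point preserves its type \cite[Proposition~5.9]{PCdim}.
We keep the idea of perturbing, but make the perturbation infinitesimal over a whole model containing the point.
The two fields to be compared then have the same lift, fixed pointwise, so no quantifier reduction is needed.

Second, open sets are shown to have full dimension.
This uses logarithmic decomposition of differential polynomials, the value group of a compositum, and an inversion argument passing from a box to $K^n$ \cite[Lemmas~5.2 and~5.5, Proposition~5.9]{PCdim}.
We instead exhibit a point, $(z^{(r)},z^{(2r)},\dots,z^{(nr)})$ for a nonzero infinitesimal $z$ and large $r$, that meets any finitely many of the conditions for being generic.
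This needs only that $z$ is differentially transcendental over $\kk$, which we prove by a pared-down form of the argument for \cite[Lemmas~16.6.9 and~16.6.10]{ADH}; compare \cite[Corollary~5.4]{PCdim}.

Third, definably meagre sets are treated through the theory of existential matroids, in particular \cite[Lemma~3.71]{For}.
We use only the elementary rank count behind that lemma.

For Theorems~\ref{thm:zero} and~\ref{thm:frontier} we choose neighbourhoods defined over independent parameters.
This is a known device; see the independent neighbourhood property in \cite[Section~3]{CHJ}.
It replaces the cardinality argument in the completion of a countable model, which \cite{PCdim} adapts from \cite{ADHdim}, and the local dimension theorem of \cite{FH}.
Local o-minimality is not used.
According to \cite{PCdim}, Aschenbrenner, van den Dries, and van der Hoeven have an unpublished generalization of Theorem~\ref{thm:frontier}; we have not seen its proof.
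The deduction of Theorem~\ref{thm:fibre} is standard, and the argument for coanalyzability is that of \cite{PCdim}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the definitions and the result we need from \cite{PCpair}.
Section~\ref{sec:dim} is the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:top} treats fibres, discrete sets, and frontiers, and Section~\ref{sec:coanal} treats coanalyzability.
No result of \cite{PCdim} is assumed.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Pairs}
Let $K$ be an ordered differential field.
We write $f^\dagger\coloneqq f'/f$ for $f\in K^\times$ and $|a|\coloneqq\max_i|a_i|$ for $a\in K^n$.
For a differential subfield $E$ and $A\subseteq K$, the differential field generated by $A$ over $E$ is $E\langle A\rangle$, and $E\{Y\}$ is the ring of differential polynomials over $E$ in $Y=(Y_1,\dots,Y_n)$.
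The prefix ``d-'' stands for ``differentially''.

Let $\kk$ be a differential subfield of $K$.
Its convex hull $\OO$ is a valuation ring, whose maximal ideal we denote by $\oo$.
For $g\neq 0$, the relations $f\prece g$, $f\prec g$, $f\asymp g$, and $f\sim g$ mean that $f/g$ lies in $\OO$, $\oo$, $\OO\setminus\oo$, and $1+\oo$, respectively.
Thus if $f\sim g$, then $f$ and $g$ have the same sign and the same valuation.
We call $(K,\kk)$ a \textbf{pair} if:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\OO=\kk+\oo\neq K$;
\item\label{P2} $K$ is real closed, and $f\mapsto f'\colon K\to K$ and $f\mapsto f^\dagger\colon K^\times\to K$ are surjective;
\item\label{P3} $f'>0$ whenever $f>\OO$, and $f'\prec g^\dagger$ whenever $f\prece 1$ and $0\neq g\prec 1$;
\item\label{P4} $f'\prec 1$ whenever $f\prec 1$;
\item\label{P5} every equation $a_0y+\dots+a_ry^{(r)}=1$ over $\kk$ with $a_r\neq0$ is solvable in $\kk$;
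\item\label{P6} a differential polynomial in one indeterminate over $\OO$ has a zero in $\oo$ if its constant term is in $\oo$ and some coefficient of its linear part is not.
\end{enumerate}
We allow $\kk$ to carry arbitrary additional relations.
The words ``definable'', ``elementary'', and ``saturated'' refer to the whole structure $(K,\kk)$, and ``definable'' allows parameters.
These pairs are the models of the theories $T^{\mathrm{dhl}}_{\mathrm{lift}}$ of \cite{PCpair,PCdim}.
Transserial tame pairs are the special case in which $\kk$ is a model of the theory of $\T$ \cite[Corollary~3.10]{PCpair}.

We give $K$ the order topology and $K^n$ the product topology.
The sets $g\oo$ with $0\neq g\prec1$ form a basis of open neighbourhoods of $0$.
For such $g$ and $z\in\oo$, \ref{P4} gives $(g^2z)'=g(2g'z+gz')\in g\oo$.
So the derivation is continuous, and each $P\in K\{Y\}$ defines a continuous function $K^n\to K$.

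In an elementary extension $(K^*,\kk^*)$, the set defined by the same formula as a definable set $S$ is denoted by $S^*$.

\subsection{Elementary maps}
For a field $F$ with $\kk\subseteq F\subseteq K^*$, we say that $\kk$ is a \textbf{lift for} $F$ if every $f\asymp1$ in $F$ satisfies $f\sim u$ for some $u\in\kk^\times$.
In that case $F\cap\kk^*=\kk$.
By \ref{P1}, $\kk$ is a lift for every field between $\kk$ and $K$.

\begin{fact}[{\cite[Theorem~5.4]{PCpair}}]\label{fact:ake}
Let $(K^*,\kk^*)$ be an elementary extension of a pair $(K,\kk)$.
Let $E\subseteq K$ and $F\subseteq K^*$ be differential subfields containing $\kk$, with $\kk$ a lift for both.
Then every isomorphism $E\to F$ of ordered valued differential fields that fixes $\kk$ pointwise is a partial elementary map from $(K,\kk)$ to $(K^*,\kk^*)$.
\end{fact}

The cited theorem allows any partial elementary map between the lifts.
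We have stated only the case of the inclusion $\kk\to\kk^*$.

\subsection{Rank, dimension, and meagre sets}
In a pair $(K,\kk)$, for $a\in K^n$ and $A\subseteq K$, let $\rk(a|A)$ be the differential transcendence degree of $\kk\langle A,a\rangle$ over $\kk\langle A\rangle$.
It is the largest number of coordinates of $a$ that are d-algebraically independent over $\kk\langle A\rangle$, and it is additive (see \cite[Section~4.1]{ADH}):
\[
\rk(a,b|A)\ =\ \rk(a|A)+\rk(b|Aa).
\]
Here $Aa$ is $A$ together with the coordinates of $a$.
Call $a\in K^n$ \textbf{generic over} $A$ if $\rk(a|A)=n$, that is, if $P(a)\neq0$ for all nonzero $P\in\kk\langle A\rangle\{Y\}$.

The dimension of a definable $S\subseteq K^n$ is
\[
\dim_2 S\ \coloneqq\ \max\{\rk(s|K):s\in S^*\},\qquad \max\emptyset\coloneqq-\infty,
\]
where $(K^*,\kk^*)$ is a $|K|^+$-saturated elementary extension.
The rank here is computed in that extension, hence over the compositum $K\kk^*$.

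A set $S\subseteq K^n$ is \textbf{definably meagre} if $S\subseteq\bigcup_{i\in I}W_i$ for some definable family $(W_i)_{i\in I}$ of nowhere dense subsets of $K^n$ that is increasing with respect to a definable directed order on a definable set $I\subseteq K^m$.

\section{Dimension in pairs}\label{sec:dim}

From now on $(K,\kk)$ is a pair and $\kappa$ is an infinite cardinal.

\subsection{Generic points are interior}

\begin{lem}\label{lem:interior}
Let $A\subseteq K$ and let $S\subseteq K^n$ be $A$-definable.
If $a\in S$ is generic over $A$, then $a$ is an interior point of $S$.
\end{lem}
\begin{proof}
Otherwise compactness gives an elementary extension $(K^*,\kk^*)$ and $b\in(K^*)^n\setminus S^*$ with $|b-a|<\varepsilon$ for all $\varepsilon\in K^>$.
Let $P\in\kk\langle A\rangle\{Y\}$ be nonzero.
Then $P(a)\neq0$, so by continuity there is $\varepsilon\in K^>$ such that $|y-a|<\varepsilon$ implies $P(y)\sim P(a)$.
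This implication persists in $(K^*,\kk^*)$, whence $P(b)\sim P(a)$.
In particular $P(b)\neq0$.
We therefore have an isomorphism of differential fields over $\kk\langle A\rangle$,
\[
\sigma\colon E\coloneqq\kk\langle A,a\rangle\ \longrightarrow\ F\coloneqq\kk\langle A,b\rangle,\qquad\sigma(a)=b,
\]
and $\sigma(f)\sim f$ for all $f\in E^\times$.
It follows that $\sigma$ preserves the ordering and the valuation.
It also follows that $\kk$, which is a lift for $E$ because $E\subseteq K$, is a lift for $F$.
By Fact~\ref{fact:ake}, $\sigma$ is elementary.
But $\sigma$ fixes $A$ and sends $a\in S$ to $b\notin S^*$, a contradiction.
\end{proof}

\subsection{Generic points are dense}
Below, $f\succ E$ means that $f\succ e$ for all $e\in E$.

\begin{lem}\label{lem:trans}
Let $t\in K$ with $t\succ1$, and put $t_0\coloneqq t$ and $t_{j+1}\coloneqq t_j^\dagger$.
Then all $t_j\succ1$, and $t$ is d-transcendental over every differential subfield $E$ of $K$ such that $t_j\succ E$ for all $j$.
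In particular, $t$ is d-transcendental over $\kk$.
\end{lem}
\begin{proof}
Let $f\succ1$.
By \ref{P5} there is $x\in\kk$ with $x'=1$, so \ref{P3} gives $1\prec(1/f)^\dagger=-f^\dagger$.
For $m\ges1$ and $g\coloneqq|f|^{-1/m}\prec1$, \ref{P4} gives $gf^\dagger=-mg'\prec1$, that is, $(f^\dagger)^m\prec f$.
Hence
\[
1\ \prec\ t_{j+1}^m\ \prec\ t_j\qquad\text{for all $j$ and all $m\ges1$.}
\]
So any product $t_j^{r_j}t_{j+1}^{r_{j+1}}\cdots t_l^{r_l}$ with integer exponents and $r_j\ges1$ is $\succ t_{j+1}\succ E$.
Thus the nonzero terms of a polynomial in $t_0,t_1,\dots$ over $E$ have pairwise distinct valuations, and cannot cancel.
Therefore $E\langle t\rangle$ has infinite transcendence degree over $E$, so $t$ is not d-algebraic over $E$.
\end{proof}

\begin{lem}\label{lem:dense}
If $(K,\kk)$ is $\kappa$-saturated and $A\subseteq K$ has size less than $\kappa$, then the points generic over $A$ are dense in $K^n$.
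\end{lem}
\begin{proof}
Given $b\in K^n$ and $\varepsilon\in K^>$, if $y$ is generic over $Ab\varepsilon$, then so is $b+\varepsilon y$.
After enlarging $A$, it is thus enough to find $y$ generic over $A$ with $|y|<1$.
Clearing denominators shows that genericity is expressed by the first-order conditions
\begin{equation}\label{eq:generic}
\forall u\in\kk^m\ \big(P(u,Y)\neq0\ \to\ P(u,y)\neq0\big),
\end{equation}
where $m\ges0$ and $P\in\Q\langle A\rangle\{X_1,\dots,X_m,Y\}$.
By saturation we need only satisfy finitely many of them together with $|y|<1$.
Let $c=(c_1,\dots,c_\ell)$ list the coefficients of the finitely many $P$ involved, and let $r$ exceed their orders.

Take $z\in K$ with $0\neq z\prec1$.
By Lemma~\ref{lem:trans} applied to $1/z$, the elements $z,z',z'',\dots$ are algebraically independent over $\kk$.
As $\kk(c)$ has transcendence degree at most $\ell$ over $\kk$, there are at most $\ell$ indices $j$ with $z^{(j)}$ algebraic over $\kk(c,z,\dots,z^{(j-1)})$.
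Increase $r$ beyond these indices.
Then the family $(z^{(j)})_{j\ges r}$ is algebraically independent over $\kk(c)$.
Set
\[
y\ \coloneqq\ \big(z^{(r)},z^{(2r)},\dots,z^{(nr)}\big).
\]
The $y_i^{(j)}$ with $1\les i\les n$ and $0\les j<r$ are distinct members of that family.
Each relevant $P(u,Y)$ has coefficients in $\kk(c)$ and order less than $r$, so $y$ satisfies the chosen conditions~\eqref{eq:generic}.
Finally, $|y|<1$ by \ref{P4}.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemmas~\ref{lem:interior} and~\ref{lem:dense} in a $|K|^+$-saturated elementary extension $(K^*,\kk^*)$.
Condition (i) says that $S^*$ has no point generic over $K$.
Conditions (ii) and (iii) are first-order, so each holds for $S$ if and only if it holds for $S^*$.

(ii)$\Rightarrow$(i).
A point of $S^*$ generic over $K$ would be interior, by Lemma~\ref{lem:interior}.

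(i)$\Rightarrow$(iii).
The points generic over $K$ lie in the complement of $S^*$, hence in the interior of that complement by Lemma~\ref{lem:interior}.
They are dense by Lemma~\ref{lem:dense}.

(iii)$\Rightarrow$(iv).
Use the family whose only member is $S$.

(iv)$\Rightarrow$(ii).
Let $(W_i)_{i\in I}$, with $I\subseteq K^m$, witness (iv), and suppose that $S$ has interior.
Lemma~\ref{lem:dense} gives $a_0,\dots,a_m\in S^*$ such that the tuple $(a_0,\dots,a_m)$ is generic over $K$.
By elementarity, the family $(W_i^*)_{i\in I^*}$ is directed, covers $S^*$, and consists of sets with empty interior.
So $a_0,\dots,a_m\in W_i^*$ for a single $i\in I^*$.
As $W_i^*$ is $Ki$-definable, Lemma~\ref{lem:interior} gives $\rk(a_j|Ki)\les n-1$ for each $j$.
Then
\[
(m+1)n\ =\ \rk(a_0,\dots,a_m|K)\ \les\ \rk(i|K)+\sum_{j=0}^m\rk(a_j|Ki)\ \les\ m+(m+1)(n-1),
\]
which is false.
\end{proof}

Applying the theorem to the definable set $\bigcup_{i\in I}W_i$ shows that every definably meagre set, definable or not, is nowhere dense.

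\section{Further topological facts}\label{sec:top}

\subsection{Projections and fibres}

\begin{cor}\label{cor:rank}
Let $S\subseteq K^n$ be nonempty and $A$-definable.
Then $\dim_2S$ is the largest $m$ such that some coordinate projection of $S$ to $K^m$ has interior.
If $(K,\kk)$ is $\kappa$-saturated and $|A|<\kappa$, then also
\begin{equation}\label{eq:rank}
\dim_2S\ =\ \max\{\rk(s|A):s\in S\}.
\end{equation}
\end{cor}
\begin{proof}
Write $d(S)$ for the largest such $m$; it is unchanged in elementary extensions.
Assume first the hypotheses of \eqref{eq:rank}.
We have $\rk(s|A)\ges m$ exactly when $\pi(s)$ is generic over $A$ for some coordinate projection $\pi\colon K^n\to K^m$.
By Lemmas~\ref{lem:interior} and~\ref{lem:dense}, $\pi(S)$ contains a point generic over $A$ exactly when it has interior.
So the right side of \eqref{eq:rank} equals $d(S)$.
For arbitrary $(K,\kk)$, apply this to $S^*$ in a $|K|^+$-saturated elementary extension, with parameter set $K$, to get $\dim_2S=d(S^*)=d(S)$.
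\end{proof}

Thus $\dim_2$ is unchanged in elementary extensions.
Moreover, for an $A$-definable family $(S_b)$, the condition $\dim_2S_b=i$ is expressed by one formula over $A$ in all elementary extensions.
To prove Theorems~\ref{thm:fibre}--\ref{thm:frontier} we may therefore assume, and do from now on, that \emph{$(K,\kk)$ is $\aleph_0$-saturated and the given sets and maps are definable over a finite set $A$.}
We use \eqref{eq:rank} freely.
For example, $\rk(a|A)=0$ whenever $\{a\}$ is $A$-definable.

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
We have just seen that $B_i$ is $A$-definable.
For $s\in S$ and $b=f(s)$ we have $\rk(b|As)=0$, so additivity gives
\[
\rk(s|A)\ =\ \rk(b|A)+\rk(s|Ab).
\]
Hence $\dim_2f(S)\les\dim_2S$; for injective $f$, apply this also to $f^{-1}$.
Taking the maximum in the same identity, first over $s\in f^{-1}(b)$ and then over $b\in B_i$, gives $\dim_2f^{-1}(B_i)=\dim_2B_i+i$.
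\end{proof}

\subsection{Discreteness}

\begin{lem}\label{lem:box}
Every neighbourhood of $a\in K^n$ contains an open box around $a$ whose tuple of endpoints $e\in K^{2n}$ satisfies $\rk(a|Ae)=\rk(a|A)$.
\end{lem}
\begin{proof}
Choose the endpoints generic over $Aa$, using Lemma~\ref{lem:dense}.
Then $\rk(a|A)+2n=\rk(a,e|A)=2n+\rk(a|Ae)$.
\end{proof}

The next statement appears within the proof of \cite[Lemma~5.5]{PCdim}.
Here is a direct argument.

\begin{lem}\label{lem:large}
If $(K^*,\kk^*)$ is an elementary extension of $(K,\kk)$ and $t\in K^*$ satisfies $t>K$, then $t$ is d-transcendental over $K\kk^*$.
\end{lem}
\begin{proof}
Given $h\in K$, use \ref{P2} to take $g\in K^>$ with $g^\dagger=h$.
Then $t/g>K$, so $t/g>\OO^*$ because $\OO\neq K$, and \ref{P3} gives $t^\dagger-h=(t/g)^\dagger>0$.
Thus $t^\dagger>K$.
By induction, the elements $t_j$ of Lemma~\ref{lem:trans} all exceed $K$.
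By that lemma, it remains to show that each element of $K\kk^*$ is $\prec$ some element of $K$.

Let $u$ be a transcendence basis of $\kk^*$ over $\kk$.
By \ref{P1}, a nonzero polynomial $p$ over $K$ can be written as $g(p_0+p_1)$, with $g\in K^\times$, $p_0\neq0$ over $\kk$, and $p_1$ over $\oo$.
Then $p(u)\asymp g$.
As $\OO\neq K$, this proves the claim for elements of $K(u)$.
Any element of $K\kk^*$ is a root of a monic polynomial over $K(u)$.
If $g\in K$ is $\succ$ all the coefficients of that polynomial, then its roots are $\prec g$, since otherwise the leading term would dominate.
\end{proof}

\begin{prop}\label{prop:discrete}
A definable $S\subseteq K^n$ is discrete if and only if $\dim_2S\les0$, and in that case $S$ is closed.
\end{prop}
\begin{proof}
Suppose $S$ is discrete and $a\in S$.
Isolate $a$ in $S$ by a box as in Lemma~\ref{lem:box}.
Then $\{a\}$ is $Ae$-definable, so $\rk(a|A)=\rk(a|Ae)=0$.
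Thus $\dim_2S\les0$.

If $S$ is not both closed and discrete, it has an accumulation point $a\in K^n$.
In a $|K|^+$-saturated elementary extension there is then $s\in S^*\setminus\{a\}$ with $t\coloneqq1/|s-a|>K$.
Since $t\in K\langle s\rangle$, Lemma~\ref{lem:large} gives $\rk(s|K)\ges1$, so $\dim_2S\ges1$.
\end{proof}

\subsection{Frontiers}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
Let $a\in K^n\setminus S$ with $m\coloneqq\rk(a|A)\ges\dim_2S$.
By \eqref{eq:rank}, both assertions follow once we show that $a\notin\overline S$.

Permute coordinates so that $a=(b,c)$, with $b\in K^m$ generic over $A$ and $\rk(c|Ab)=0$.
For $y\in K^m$ put $S_y\coloneqq\{z\in K^{n-m}:(y,z)\in S\}$.
Every $z\in S_b$ satisfies $m+\rk(z|Ab)=\rk(b,z|A)\les m$.
Hence $\dim_2S_b\les0$, and $S_b$ is closed by Proposition~\ref{prop:discrete}.
As $c\notin S_b$, Lemma~\ref{lem:box} gives an open box $U\times V$ around $(b,c)$, with endpoints $e$, such that $V\cap S_b=\emptyset$ and $\rk(a|Ae)=m$.
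Since $\rk(c|Abe)=0$, the tuple $b$ is generic over $Ae$.
By Lemma~\ref{lem:interior}, it is interior to the $Ae$-definable set
\[
D\ \coloneqq\ \{y\in K^m:V\cap S_y=\emptyset\}.
\]
So $D\times V$ is a neighbourhood of $a$ disjoint from $S$.
\end{proof}

\section{Coanalyzability}\label{sec:coanal}

Assume now that the language is countable.
We finish the proof of Theorem~\ref{thm:zero} along the lines of \cite[Theorem~6.11]{PCdim} and \cite[Corollary~2.9]{AD}.

An $A$-definable $S\subseteq K^n$ is \textbf{coanalyzable relative to $\kk$} if its defining formula gains no solutions in any elementary extension $(K_1,\kk_1)\prece(K_2,\kk_1)$, with unchanged lift, between models of the theory of $(K,\kk)$ with names for $A$.
There is also a recursive notion.
A set is \emph{coanalyzable in $0$ steps} if it is finite.
It is \emph{coanalyzable in $r+1$ steps} if it is the projection to $K^n$ of a definable $R\subseteq\kk\times K^n$ whose fibres $R_u$, for $u\in\kk$, are coanalyzable in $r$ steps.

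\begin{fact}[{\cite[Proposition~2.4]{HHM}}]\label{fact:hhm}
In the $\aleph_0$-saturated structure $(K,\kk)$, a definable set is coanalyzable relative to $\kk$ if and only if it is coanalyzable in $r$ steps for some $r$.
\end{fact}

\begin{fact}[{a special case of \cite[Theorem~4.12]{PCpreH}}]\label{fact:max}
If $(K_1,\kk_1)\prece(K_2,\kk_1)$ are pairs, then each element of $K_2$ that is d-algebraic over $K_1$ lies in $K_1$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The first assertion is Proposition~\ref{prop:discrete}.
Suppose $\dim_2S\les0$, and let $(K_1,\kk_1)\prece(K_2,\kk_1)$ be as in the definition of coanalyzability.
The coordinate projections of $S$ to $K$ have empty interior, and this carries over to $K_2$.
By Lemma~\ref{lem:interior}, each solution in $K_2$ has coordinates d-algebraic over $\kk_1\langle A\rangle\subseteq K_1$, so lies in $K_1^n$ by Fact~\ref{fact:max}.

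For the converse, use Fact~\ref{fact:hhm} and induction on $r$.
Finite sets have dimension at most $0$, and so does $\kk$.
If all fibres of a definable $R\subseteq\kk\times K^n$ have dimension at most $0$, then by Theorem~\ref{thm:fibre} so do $R$ and its projection to $K^n$.
\end{proof}

\begin{thebibliography}{ADH17b}

\bibitem[AD16]{AD}
L. \'Angel and L. van den Dries,
\emph{Bounded pregeometries and pairs of fields},
South Amer. J. Log. \textbf{2} (2016); arXiv:1707.03486.

\bibitem[ADH17a]{ADH}
M. Aschenbrenner, L. van den Dries, and J. van der Hoeven,
\emph{Asymptotic Differential Algebra and Model Theory of Transseries},
Ann. of Math. Stud. 195, Princeton University Press, 2017.

\bibitem[ADH17b]{ADHdim}
M. Aschenbrenner, L. van den Dries, and J. van der Hoeven,
\emph{Dimension in the realm of transseries},
in: Ordered Algebraic Structures and Related Topics, Contemp. Math. 697, Amer. Math. Soc., 2017, 23--39.

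\bibitem[CHJ25]{CHJ}
B. Castle, A. Hasson, and W. Johnson,
\emph{Topologically 1-based t-minimal structures},
arXiv:2508.18558.

\bibitem[For11]{For}
A. Fornasiero,
\emph{Dimensions, matroids, and dense pairs of first-order structures},
Ann. Pure Appl. Logic \textbf{162} (2011), 514--543.

\bibitem[FH12]{FH}
A. Fornasiero and I. Halupczok,
\emph{Dimension in topological structures: topological closure and local property},
in: Groups and Model Theory, Contemp. Math. 576, Amer. Math. Soc., 2012, 89--94.

\bibitem[HHM03]{HHM}
B. Herwig, E. Hrushovski, and D. Macpherson,
\emph{Interpretable groups, stably embedded sets, and Vaughtian pairs},
J. London Math. Soc. (2) \textbf{68} (2003), 1--11.

\bibitem[Pyn19]{PCpreH}
N. Pynn-Coates,
\emph{Model theory of differential-henselian pre-$H$-fields},
arXiv:1910.12171.

\bibitem[Pyn24]{PCpair}
N. Pynn-Coates,
\emph{Tame pairs of transseries fields},
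arXiv:2408.07033.

\bibitem[Pyn25]{PCdim}
N. Pynn-Coates,
\emph{Dimension and topology in transserial tame pairs},
arXiv:2508.16415.

\end{thebibliography}

\end{document}
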